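\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf R}
\newcommand{\St}{\mathrm{St}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Landau Currents from an Exchange Formula]{A Short Proof of the Conservative Form\\ of Delocalized Collision Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charles, Chen and Golse [arXiv:2412.16646] proved that a collision integral of Enskog or Povzner type, multiplied by $1$, $v_i$ or $|v|^2$, is the phase space divergence of an explicit current. We give a short proof of their theorem, with the same assumptions and the same currents. An elastic collision exchanges two real numbers, the normal velocities, just as relabelling the molecules exchanges two points of phase space. A single consequence of the chain rule turns either exchange into a divergence, and the two kinds of terms in the currents correspond to two choices of a $2\times2$ matrix. The mass, momentum and energy identities then follow together from one line of algebra, without any weak formulation of the collision integral. The same formula gives a local entropy inequality.
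\end{abstract}

\maketitle

\section*{Introduction}

In the kinetic theory of dense gases, the centers of two colliding molecules are a positive distance apart, so that collisions carry momentum and energy from one place to another (see chapter 16 of \cite{CC}). Charles, Chen and Golse gave an exact phase space description of this transfer in Theorem 3.3 of \cite{CCG}. For a large class of collision integrals $\St$, they wrote $\St$ as a divergence in the velocity $v$, and $v_i\St$ and $|v|^2\St$ as divergences in position and velocity. For the Boltzmann equation, the first of these representations goes back to Landau (\S 41 in \cite{LL10}) and was studied in detail by Villani \cite{Villani}.

The proof in section 5 of \cite{CCG} starts from a weak formulation of $\St$ and treats mass, momentum and energy in turn. For momentum, and again for energy, the integrand is split into four terms. Three are reduced to the mass current, and the fourth is symmetrized and then transformed by a rotation of the variables. The only other proof of such a theorem known to us, given by Chen \cite{Chen} for the standard Enskog and Povzner equations, follows the same plan.

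Our purpose is to replace these computations with one formula, Lemma \ref{L-Exch}, which expresses $\int(G(p,q)-G(q,p))dq$ as a divergence in $p$ for an arbitrary $G$. When $p,q$ are the normal velocities of the two molecules, it gives Landau's current. When $p,q$ are their phase space coordinates, it gives the rotated integrals of \cite{CCG}. Since $G$ need not be a product of distribution functions, the weights $v_i$ and $|v|^2$ can be absorbed in $G$, and no separate argument is needed for each conserved quantity.

Formulas of this kind are classical. Lemma \ref{L-Exch} is a variant of Lemma I in \S 9 of Noll's paper \cite{Noll} on the Irving--Kirkwood stress tensor \cite{IK}. Noll integrates along straight segments, and curved paths have also been used in that context \cite{SH,AT}. The rotation comes from \cite{CCG}, and the first equality in \eqref{Master} below is dual to the first step of the splitting used there. What we add is the remark that Landau's current is Noll's formula in one dimension, and that this formula and the rotation formula are two cases of the same identity.

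Section \ref{sec:Setting} recalls the setting of \cite{CCG}. The theorem of Charles, Chen and Golse is stated in section \ref{sec:Main}, together with a local entropy inequality, and the local conservation laws are deduced in section \ref{sec:Appli}. The whole proof of the theorem is in section \ref{sec:Proof}. The entropy inequality, a by-product of the method, is proved in section \ref{sec:Entropy}.

\section{Delocalized Collision Integrals}\label{sec:Setting}

For two molecules with positions $x\not=y$ in $\R^3$ and velocities $v,w\in\R^3$, set
\[
n:=\frac{y-x}{|y-x|}\,,\qquad u:=(v-w|n)\,,\qquad v':=v-un\,,\qquad w':=w+un\,,
\]
where $(\cdot|\cdot)$ is the inner product, and let $u_\pm:=\max(\pm u,0)$. The vector $n$ is denoted by $n_{y,x}$ in \cite{CCG}. Each of the five functions
\[
\psi_0(v):=1\,,\qquad\psi_i(v):=v_i\quad(i=1,2,3)\,,\qquad\psi_4(v):=|v|^2
\]
is a collision invariant, that is, a solution of
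\begin{equation}\label{Invar}
\psi(v')+\psi(w')=\psi(v)+\psi(w)\,.
\end{equation}

Let $f\equiv f(x,v)$ be rapidly decaying, in the sense that $(1+|x|+|v|)^mf$ is bounded for every $m$. The collision integral of \cite{CCG} is
\begin{equation}\label{DefSt}
\St[f,f](x,v):=\int_{(\R^3)^2}\big(f(x,v')f(y,w')\mathbf 1_{u<0}-f(x,v)f(y,w)\mathbf 1_{u>0}\big)B\,dydw\,.
\end{equation}
The kernel $B=B[\rho_f,\rho_f](x,y,v-w)\ge0$ may depend on the density $\rho_f:=\int f\,dv$. As $f$ is fixed, we drop this dependence from the notation. The assumptions of \cite{CCG} give
\[
\begin{aligned}
&(i)&&B(y,x,w-v)=B(x,y,v-w)\,,
\\
&(ii)&&B(x,y,v'-w')=B(x,y,v-w)\,,
\\
&(iii)&&B(x,y,v-w)=0\text{ for }|x-y|>R\,,
\\
&(iv)&&\int_{(\R^3)^2}B(x,y,v-w)\mathbf 1_{|x|\le M}dxdy\le C_M(1+|v-w|)\,,
\end{aligned}
\]
for some $R>0$ and all $M>0$. The soft sphere and Povzner type models correspond to $B=b(|x-y|)|u|$ with $b$ continuous and compactly supported. The Enskog models correspond to $B=Y(\rho_f(x),\rho_f(y))|u|\delta_{2r}(|x-y|)$ with $Y$ symmetric.

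As the last example shows, $B$ may be a nonnegative distribution, that is, a Radon measure. It must give no mass to the set $x=y$, where $n$ is undefined. We write measures as densities, with the usual conventions: integrating out a variable means taking a marginal, and $G\circ T$, for a volume preserving bijection $T$, is the image of $G$ under $T^{-1}$. All divergences are taken in the sense of distributions.

For any expression $G\equiv G(x,v,y,w)$, we write
\[
G':=G(x,v',y,w')\,,\qquad G_*:=G(y,w,x,v)\,,\qquad\la G\ra:=\int_{(\R^3)^2}G\,dydw\,.
\]
Thus $f_*=f(y,w)$. The maps $G\mapsto G'$ and $G\mapsto G_*$ are commuting involutions, and
\[
u'=-u\,,\qquad n_*=-n\,,\qquad u_*=u\,,\qquad(v')_*=w'\,.
\]
Finally, we set $[G]_{-\theta}:=G(x_{-\theta},v_{-\theta},y_{-\theta},w_{-\theta})$, where
\[
\begin{pmatrix}x_\theta&v_\theta\\ y_\theta&w_\theta\end{pmatrix}:=\begin{pmatrix}\cos\theta&\sin\theta\\ -\sin\theta&\cos\theta\end{pmatrix}\begin{pmatrix}x&v\\ y&w\end{pmatrix}.
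\]

\section{Main Results: Conservative Form and Entropy Inequality}\label{sec:Main}

\subsection{Landau Currents}

We first recall Definition 3.2 of \cite{CCG}.

\begin{definition}\label{D-J0}
For rapidly decaying $g,h$ on $\R^3\times\R^3$, let
\[
\mathfrak J_0[g,h](x,y,v):=\int_{\R^3\times\R}B\,\mathbf 1_{0<s<u}\,g(x,v+sn)h(y,w+sn)\,n\,dwds\,.
\]
\end{definition}

The functions $g$ and $h$ may contain $n$ as a parameter. A velocity weight included in $g$ or $h$ is evaluated at the shifted velocity. The next statement is Theorem 3.3 of \cite{CCG}, in the notation of section \ref{sec:Setting}.

\begin{theorem}[Charles--Chen--Golse]\label{T-Currents}
Let $f\in C(\R^3\times\R^3)$ be rapidly decaying, and let $B$ satisfy (i)--(iv). Then
\begin{equation}\label{DivForm}
\psi_k\,\St[f,f]=\nabla_x\cdot\mathcal I_k+\nabla_v\cdot\mathcal J_k\,,\qquad k=0,\ldots,4\,.
\end{equation}
The mass currents are $\mathcal I_0:=0$ and $\mathcal J_0:=\int_{\R^3}\mathfrak J_0[f,f]dy$. For $i=1,2,3$, the momentum currents are
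\[
\begin{aligned}
\mathcal I_i:={}&-\tfrac12\int_{(\R^3)^2}\int_0^{\pi/2}[Bu_+n_iff_*]_{-\theta}\,y\,d\theta dydw\,,
\\
\mathcal J_i:={}&\int_{\R^3}\big(\mathfrak J_0[(v_i-(v|n)n_i)f,f]+\mathfrak J_0[f,(w|n)n_if]\big)dy
\\
&-\tfrac12\int_{(\R^3)^2}\int_0^{\pi/2}[Bu_+n_iff_*]_{-\theta}\,w\,d\theta dydw\,,
\end{aligned}
\]
and the energy currents are
\[
\begin{aligned}
\mathcal I_4:={}&-\tfrac12\int_{(\R^3)^2}\int_0^{\pi/2}[Bu_+(v+w|n)ff_*]_{-\theta}\,y\,d\theta dydw\,,
\\
\mathcal J_4:={}&\int_{\R^3}\big(\mathfrak J_0[(|v|^2-(v|n)^2)f,f]+\mathfrak J_0[f,(w|n)^2f]\big)dy
\\
&-\tfrac12\int_{(\R^3)^2}\int_0^{\pi/2}[Bu_+(v+w|n)ff_*]_{-\theta}\,w\,d\theta dydw\,.
\end{aligned}
\]
\end{theorem}

The proof will also show that these currents have finite total mass on each set $\{|x|<M\}\times\R^3$.

\subsection{Local H Theorem}

Assume here that $B=b(|x-y|)|u|$, where $b\ge0$ is continuous on $[0,+\infty)$ and supported in $[0,R]$. Set
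\[
\beta(r):=\int_r^\infty b(s)ds\,,\qquad U(t,x):=\int_{\R^3}\beta(|x-y|)\rho_f(t,y)dy\,.
\]

\begin{theorem}\label{T-Entropy}
With $B$ as above, let $f>0$ be a $C^1$ solution of
\begin{equation}\label{KinEq}
(\partial_t+v\cdot\nabla_x)f=\St[f,f]\,.
\end{equation}
Suppose that, locally uniformly in $t$, the function $f$ decays rapidly and $|\ln f|$ grows at most polynomially in $(x,v)$. Then
\[
\St[f,f]\ln f\le-\nabla_x\cdot\mathcal K-\nabla_v\cdot\mathcal L-\tfrac12(\partial_t+v\cdot\nabla_x)(fU)\,,
\]
where, with $D:=b(|x-y|)(u_-f'f'_*-u_+ff_*)$,
\[
\begin{aligned}
\mathcal K:={}&\tfrac12\int_{(\R^3)^2}\int_0^{\pi/2}[D\ln f_*]_{-\theta}\,y\,d\theta dydw\,,
\\
\mathcal L:={}&\tfrac12\int_{(\R^3)^2}\int_0^{\pi/2}[D\ln f_*]_{-\theta}\,w\,d\theta dydw+\tfrac12(1-U)\mathcal J_0
\\
&-\tfrac12\int_{\R^3}\big(\mathfrak J_0[f\ln f,f]+\mathfrak J_0[f,f\ln f]\big)dy\,.
\end{aligned}
\]
\end{theorem}

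This corresponds to Theorem 3.5 of \cite{CCG}. The currents printed in that statement differ from ours in three details: both terms of $D$ carry the factor $u_-$, the collision transformation is applied before the rotation, and the last integral has the opposite sign. We make no claim about the printed version. For local H theorems integrated in $v$, in the case of Enskog equations, see \cite{MBP} and \cite{TT}.

\section{Application to the Local Conservation Laws}\label{sec:Appli}

As in Corollary 4.1 of \cite{CCG}, the macroscopic balance laws follow by integration in $v$.

\begin{corollary}\label{C-Cons}
Let $f$ be a $C^1$ solution of \eqref{KinEq}, with $B$ satisfying (i)--(iv). Suppose that the rapid decay of $f$ and the bound (iv) hold locally uniformly in $t$. Then
\[
\partial_t\int_{\R^3}\psi_kf\,dv+\nabla_x\cdot\int_{\R^3}(v\psi_kf-\mathcal I_k)dv=0\,,\qquad k=0,\ldots,4\,.
\]
\end{corollary}

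Indeed, multiply \eqref{KinEq} by $\psi_k$, insert \eqref{DivForm}, and test against $\phi(t,x)\chi(v/m)$, where $\phi,\chi$ are smooth and compactly supported and $\chi(0)=1$. As $m\to\infty$, the contribution of $\mathcal J_k$ is $O(1/m)$, and the other terms converge by dominated convergence.

\section{Proof of Theorem \ref{T-Currents}}\label{sec:Proof}

\subsection{An Exchange Formula}

A real $2\times2$ matrix $A$ acts on $\R^d\times\R^d$ by $A(p,q):=(A_{11}p+A_{12}q,A_{21}p+A_{22}q)$.

\begin{lemma}\label{L-Exch}
Assume that $\mathrm{tr}A=0$ and that the first row of $e^A$ is $(0,1)$. If $G$ is a function or a signed measure on $\R^d\times\R^d$ with $\int(1+|p|+|q|)|G|<\infty$, then
\[
\int_{\R^d}(G(p,q)-G(q,p))dq=\nabla_p\cdot\int_{\R^d}\int_0^1(A_{11}p+A_{12}q)\,G(e^{-tA}(p,q))\,dtdq\,.
\]
\end{lemma}

\begin{proof}
First let $G\in C_c^\infty$, and set $G_t:=G\circ e^{-tA}$. Since $\mathrm{tr}A=0$, the chain rule gives
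\[
-\partial_tG_t=\nabla_p\cdot\big((A_{11}p+A_{12}q)G_t\big)+\nabla_q\cdot\big((A_{21}p+A_{22}q)G_t\big)\,.
\]
Integrate in $t\in[0,1]$ and $q\in\R^d$. The last term disappears, and the left-hand side becomes $\int(G-G_1)dq$. As $\det e^A=1$, the second row of $e^A$ is $(-1,c)$ for some $c$. Hence $G_1(p,q)=G(cp-q,p)$, which has the same integral in $q$ as $G(q,p)$. This proves the formula for such $G$.

Paired with a fixed test function of $p$, each side of the formula is the integral of $G$ against a continuous function of at most linear growth. By the smooth case these two functions are equal, so the formula holds for all $G$.
\end{proof}

\subsection{Exchange of Molecules, Exchange of Normal Velocities}

Let $G(x,v,y,w)$ have finite moments of order $0$ and $1$, and no mass on $x=y$. We apply the lemma with the two traceless matrices
\[
\Omega:=\frac\pi2\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad N:=\begin{pmatrix}-1&1\\-1&1\end{pmatrix}.
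\]
The matrix $e^{t\Omega}$ is the rotation of section \ref{sec:Setting} with $\theta=\pi t/2$, while $e^{tN}=I+tN$ because $N^2=0$. So both $e^\Omega$ and $e^N$ have first row $(0,1)$.

With $A=\Omega$, $p=(x,v)$ and $q=(y,w)$, the lemma reads
\begin{equation}\label{Rot}
\la G-G_*\ra=\nabla_{x,v}\cdot\mathsf R[G]\,,\qquad\mathsf R[G]:=\Big\la(y,w)\int_0^{\pi/2}[G]_{-\theta}\,d\theta\Big\ra\,.
\end{equation}

Next, freeze $x$, $y$ and the components of $v,w$ orthogonal to $n$, and regard $G$ as a function of the real variables $p=(v|n)$ and $q=(w|n)$. The collision transformation becomes $(p,q)\mapsto(q,p)$. Moreover $u=p-q$ and $e^{-tN}(p,q)=(p+tu,q+tu)$. With $A=N$ and $s=tu$, the lemma reads
\[
\int_\R(G(q,p)-G(p,q))dq=\partial_p\int_\R\int_0^uG(p+s,q+s)\,dsdq\,.
\]
Here $\partial_p=n\cdot\nabla_v$, and $n$ does not depend on $v$. Pair this equality with a test function of $(x,v)$ and integrate in the frozen variables, by Fubini's theorem, or by disintegration if $G$ is a measure. The result is
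\begin{equation}\label{Tr}
\la G'-G\ra=\nabla_v\cdot\mathsf T[G]\,,\qquad\mathsf T[G]:=\Big\la n\int_0^uG(x,v+sn,y,w+sn)\,ds\Big\ra\,.
\end{equation}
The total masses of $\mathsf R[G]$ and $\mathsf T[G]$ are at most a constant times the first moment of $|G|$.

\subsection{Mass, Momentum and Energy Currents: Proof of \eqref{DivForm}}

Set
\[
F:=B\,\mathbf 1_{u>0}\,ff_*\,.
\]
We may assume that all moments of $F$ are finite. Indeed, by (iii), the terms of \eqref{DivForm} on $\{|x|<M\}$ only involve pairs of positions in the ball of radius $M+R$. For the rotated integrals, this is because $x=x_{-\theta}\cos\theta+y_{-\theta}\sin\theta$, with $\cos\theta+\sin\theta\ge1$ and $|x_{-\theta}-y_{-\theta}|\le R$. So we can multiply $B$ by $\mathbf 1_{|x|,|y|\le M+R}$, which preserves (i)--(iv). The moments of $F$ are then finite by (iv) and the decay of $f$.

By (ii), $\St[f,f]=\la F'-F\ra$, and by (i), $F_*=F$. Let $\psi$ be one of the $\psi_k$. By \eqref{Invar}, the quantity $G=(\psi'-\psi)F$ satisfies $G_*=-G$, so that $G=\tfrac12(G-G_*)$. Therefore \eqref{Tr} and \eqref{Rot} give
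\begin{equation}\label{Master}
\begin{aligned}
\psi\,\St[f,f]&=\la(\psi'F)'-\psi'F\ra+\la(\psi'-\psi)F\ra
\\
&=\nabla_v\cdot\mathsf T[\psi'F]+\tfrac12\nabla_{x,v}\cdot\mathsf R[(\psi'-\psi)F]\,.
\end{aligned}
\end{equation}

This is \eqref{DivForm}, as one reads off from the following table.
\[
\begin{array}{c|c|c}
\psi&\psi'&\psi'-\psi
\\ \hline
1&1&0
\\
v_i&(v_i-(v|n)n_i)+(w|n)n_i&-un_i
\\
|v|^2&(|v|^2-(v|n)^2)+(w|n)^2&-u(v+w|n)
\end{array}
\]
Adding $sn$ to both velocities changes neither $B$ nor $u$, so that
\begin{equation}\label{TisJ}
\mathsf T[B\,\mathbf 1_{u>0}\,g(x,v)h(y,w)]=\int_{\R^3}\mathfrak J_0[g,h]dy\,.
\end{equation}
By the middle column, $\mathsf T[\psi_k'F]$ is thus the part of $\mathcal J_k$ involving $\mathfrak J_0$. By the last column, the $x$-component of $\tfrac12\mathsf R[(\psi_k'-\psi_k)F]$ is $\mathcal I_k$, and its $v$-component is the rest of $\mathcal J_k$. \qed

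\section{Proof of Theorem \ref{T-Entropy}}\label{sec:Entropy}

Write $b$ for $b(|x-y|)$ and set $P:=ff_*$. Then $F=bu_+P$, $F'=bu_-P'$ and $D=F'-F$. By the assumptions on $f$, all moments of $F$ and $D$ are finite, and remain so after multiplication by $\ln f$ or $\ln f_*$.

Since $D_*=D$, formula \eqref{Rot} with $G=D\ln f_*$ gives
\begin{equation}\label{Ent1}
2\,\St[f,f]\ln f=\la D\ln P\ra-\nabla_{x,v}\cdot\mathsf R[D\ln f_*]\,.
\end{equation}
As in \cite{CCG}, we use the inequality $\ln z\le z-1$. Together with $u_-=u_+-u$, it shows that
\[
F'\ln(P/P')\le bu_-P-F'=-D-buP\,.
\]
Since $D\ln P=(F\ln P)'-F\ln P+F'\ln(P/P')$, formula \eqref{Tr} yields
\begin{equation}\label{Ent2}
\la D\ln P\ra\le\nabla_v\cdot(\mathsf T[F\ln P]-\mathcal J_0)-f\la buf_*\ra\,.
\end{equation}

It remains to identify the last term. The function $\beta(|\cdot|)$ is Lipschitz continuous with compact support, and $\nabla_x\beta(|x-y|)=bn$. Hence $\nabla_xU=\la bnf_*\ra$. Convolving the continuity equation (Corollary \ref{C-Cons} with $k=0$) with $\beta(|\cdot|)$ gives $\partial_tU=-\la b(w|n)f_*\ra$. Thus $U$ is of class $C^1$ and $(\partial_t+v\cdot\nabla_x)U=\la buf_*\ra$. By \eqref{KinEq} and \eqref{DivForm} with $k=0$,
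\begin{equation}\label{Ent3}
f\la buf_*\ra=(\partial_t+v\cdot\nabla_x)(fU)-\nabla_v\cdot(U\mathcal J_0)\,.
\end{equation}
The theorem follows from \eqref{Ent1}, \eqref{Ent2} and \eqref{Ent3}, once $\mathsf T[F\ln P]$ is expanded by means of \eqref{TisJ}. \qed

\section{Conclusion}

Apart from integrability, identity \eqref{Master} uses only two properties of the model: the collision integral has the form $\la F'-F\ra$, and $F_*=F$. The continuity of $f$, the factorization of $F$ and its restriction to $u>0$ play no role. In particular, \eqref{Master} also gives a conservative form for the two models of \cite{Chen}, with currents that may differ from those chosen there. One takes $F=\chi(\frac{x+y}2)\delta_{2r}(|x-y|)u_+ff_*$ for the standard Enskog equation with a locally bounded correlation factor $\chi$, and $F=J(x-y,v-w)ff_*$ for Povzner's original equation with kernel $J$.

\end{document}
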